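# Regularity of projective schemes: Annihilators from the canonical module

Claude

*Autonomous unpublished manuscript*

## Introduction

Let a subscheme of $\mathbf P^n$ of codimension $r$ be cut out by forms of degrees $d_1\ge\dots\ge d_s$, and put $\sigma:=d_1+\dots+d_r-r$. For a smooth variety in characteristic zero, the Castelnuovo-Mumford regularity of the coordinate ring is at most $\sigma$ [BEL], and mild singularities can be allowed [CU]. These results rest on Kodaira vanishing. In arbitrary characteristic, liaison gives bounds in which $\sigma$ is multiplied by a factor that grows factorially with the dimension ([CU], [F]).

Chardin [Ch, Theorem 4.4] obtained a factor that is linear in the dimension, for components that need not have the largest dimension. He cuts the component repeatedly by elements of the Jacobian ideal, and shows that they kill the lower local cohomology of all the successive sections. This takes two theorems of Hochster and Huneke on tight closure ([HH1], [HH2]) and a comparison of Koszul and local cohomology by spectral sequences. The top cohomology of the sections is then bounded by results of Chardin and Philippon [CP].

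We give a short proof of Chardin's theorem. It keeps his plan of cutting by annihilators, and replaces the tools above by three observations.

- Only $H^1_{\mathfrak m}$ has to be killed. The higher cohomology is controlled by that of the hypersurface section (Lemma 2.1).
- In dimension at least two, the canonical module $\omega_B$ of a graded ring $B$ has $H^1_{\mathfrak m}(\omega_B)=0$. So the image of any map $\omega_B\to B$ kills $H^1_{\mathfrak m}(B)$, and the equations provide such a map (Lemma 3.1).
- By adjunction, the hypotheses needed to find a good element in this image pass to the hypersurface section. We can therefore use induction, with one new annihilator at each step (Proposition 4.2).

The same map also settles the case of finite schemes, where the induction ends. Apart from basic commutative algebra, the only result used without proof is graded local duality, and the argument is the same in every characteristic. Here is the statement (Theorem 4.3).

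**Theorem** (Chardin). *Let $I$ be an ideal of a polynomial ring $R$ over a field, generated by forms of degrees $d_1\ge\dots\ge d_s$, with $\mathcal Z:=\operatorname{Proj}(R/I)$ nonempty. Let $J$ be an intersection of isolated primary components of $I$, all of codimension $r$, and let $\mathcal S:=\operatorname{Proj}(R/J)$. Suppose that $\sigma:=d_1+\dots+d_r-r$ is positive and that*

(1) *$\mathcal Z$ is smooth at all but finitely many closed points of $\mathcal S$,*

(2) *the other irreducible components of $\mathcal Z$ are disjoint from $\mathcal S$.*

*Then*
$$\operatorname{reg}(R/J)\le \dim(R/J)\,(\sigma-1)+1 .$$

Condition (1) is the meaning of "isolated singularities" in [Ch, 4.3 and 4.4]. The condition $\sigma>0$ is tacit there and excludes only a trivial case. If $\sigma=0$, then $I$ is generated by linear forms and $\operatorname{reg}(R/J)=0$, whereas the formula would give $1-\dim(R/J)$.

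Several ingredients are known, although we prove them all. The injection on $H^1_{\mathfrak m}$ in Lemma 2.1 is a case of [Ch, 2.3]. For a regular sequence, the map of Lemma 3.1 comes from the description of $\omega_B$ by liaison [PS], which is used for components of the largest dimension in [CU, §1] and [Ch, 3.2]. Lemma 3.2 is standard. Lemma 3.3 is essentially [CU, 1.1], proved here with the classical trace in place of the fundamental class. Proposition 4.1 is due to Chardin and Philippon [CP].

## §1. Notations

Throughout, $R=k[X_0,\dots,X_n]$ and $\mathfrak m$ is its homogeneous maximal ideal. The field $k$ is algebraically closed, except in Theorem 4.3. For a finitely generated graded module $M$ we write $M(t)_\mu=M_{t+\mu}$, and $a_i(M)$ is the largest degree in which $H^i_{\mathfrak m}(M)$ is nonzero ($-\infty$ if there is none). We say that $M$ is *generated in degree $t$ at a prime $\mathfrak p$* if $M_t$ generates $M_{\mathfrak p}$.

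Let $B=R/J$ with $J$ homogeneous of codimension $r$, and let $d=\dim B=n+1-r$. The points of $\mathcal S=\operatorname{Proj}(B)$ are viewed as homogeneous primes of $R$. We put
$$\operatorname{reg}(\mathcal S):=\max_{i\ge1}\{a_i(B)+i\},\qquad \omega_B:=\operatorname{Ext}^r_R(B,R(-n-1)).$$
If $J$ is saturated, then $\operatorname{reg}(\mathcal S)=\operatorname{reg}(B)$.

Let $A\subseteq B$ be the polynomial ring generated by a system of parameters consisting of linear forms. Graded local duality [BH, 3.6.19], applied over $R$ and over $A$, gives
$$(\omega_B)_{-\mu}\simeq \operatorname{Hom}_k(H^d_{\mathfrak m}(B)_\mu,k),\qquad \omega_B\simeq\operatorname{Hom}_A(B,A)(-d), \tag{1.1}$$
the second as graded $B$-modules. Dualizing a presentation of $B$ over $A$ exhibits $\omega_B$ as the kernel of a map between graded free $A$-modules. Hence
$$H^i_{\mathfrak m}(\omega_B)=0\quad\text{for } i<\min\{2,d\}. \tag{1.2}$$

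## §2. Annihilators and hypersurface sections

The following lemma is all that we need about cutting by a hypersurface.

**Lemma 2.1.** *Let $B=R/J$, with $J$ homogeneous of codimension $r$ and $\dim B\ge2$. Let $\gamma\in B$ be a form of degree $\delta\ge1$ such that $K:=0:_B\gamma$ has dimension at most one. Then $B':=B/\gamma B$ has dimension $\dim B-1$, and:*

(i) *If $\gamma H^1_{\mathfrak m}(B)=0$, then $\operatorname{reg}(\operatorname{Proj}B)\le\operatorname{reg}(\operatorname{Proj}B')$.*

(ii) *There is a map $\omega_B(\delta)\to\omega_{B'}$ of degree zero that is onto at each prime where $J$ is generated by $r$ elements.*

**Proof.** The module $K$ vanishes at the minimal primes of $B$ of largest dimension, so $\gamma$ lies in none of them. This gives the dimension of $B'$. Consider the exact sequence
$$0\to (B/K)(-\delta)\xrightarrow{\ \gamma\ }B\to B'\to0. \tag{$*$}$$

(i) Since $\dim K\le1$, the map $H^i_{\mathfrak m}(B)\to H^i_{\mathfrak m}(B/K)$ is onto for $i=1$ and bijective for $i\ge2$. By $(*)$, the kernel of $H^1_{\mathfrak m}(B)\to H^1_{\mathfrak m}(B')$ is therefore $\gamma H^1_{\mathfrak m}(B)=0$. Thus $a_1(B)\le a_1(B')$.

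For $i\ge2$, $(*)$ gives exact sequences
$$H^{i-1}_{\mathfrak m}(B')_{\mu+\delta}\to H^i_{\mathfrak m}(B)_\mu\to H^i_{\mathfrak m}(B)_{\mu+\delta}.$$
If $H^i_{\mathfrak m}(B)\ne0$, take $\mu=a_i(B)$. The last term vanishes, so the first does not. Hence $a_i(B)+\delta\le a_{i-1}(B')$, and so $a_i(B)+i\le a_{i-1}(B')+i-1$.

(ii) As $K$ has codimension greater than $r$, we have $\omega_{B/K}=\omega_B$. So $(*)$ gives an exact sequence
$$\omega_B(\delta)\to\omega_{B'}\to\operatorname{Ext}^{r+1}_R(B,R(-n-1)).$$
At a prime containing $J$ where $J$ has $r$ generators, these form a regular sequence, and the last term vanishes. $\square$

## §3. Annihilators from the canonical module

Any $r$ forms in an ideal of codimension $r$ define a map from the canonical module to the ring. They need not form a regular sequence in $R$. This is why components of $\mathcal Z$ of larger dimension will cause no trouble.

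**Lemma 3.1.** *Let $B=R/J$, with $J$ homogeneous of codimension $r$. Let $f_1,\dots,f_r\in J$ be forms of degrees $d_1,\dots,d_r$, and put $e:=d_1+\dots+d_r-n-1$. There is a $B$-linear map of degree zero*
$$\theta:\omega_B\to B(e)$$
*such that:*

(i) *$\theta$ is bijective at every prime $\mathfrak p\supseteq J$ with $J_{\mathfrak p}=(f_1,\dots,f_r)_{\mathfrak p}$.*

(ii) *If $\dim B\ge2$, every element of the image of $\theta$ kills $H^1_{\mathfrak m}(B)$.*

**Proof.** Lift the surjection $R/(f)\to B$ to a graded map from the Koszul complex of $f=(f_1,\dots,f_r)$ to a graded free resolution of $B$. Apply $\operatorname{Hom}_R(-,R(-n-1))$ and take the $r$-th cohomology. This gives a map $\omega_B\to (R/(f))(e)$, and $\theta$ is its composite with the projection onto $B(e)$.

At a prime as in (i), $f$ is a regular sequence and both complexes resolve $B_{\mathfrak p}$. The lifting is then a homotopy equivalence, which proves (i).

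For $w\in\omega_B$, multiplication by $\theta(w)$ on $B$ factors through $\omega_B$, as $b\mapsto bw\mapsto\theta(bw)$. If $\dim B\geq 2$, then $H^1_{\mathfrak m}(\omega_B)=0$ by (1.2), which proves (ii). $\square$

The forms $f_i$ will be chosen as follows.

**Lemma 3.2.** *Let $I$ be generated by forms $g_1,\dots,g_s$ of degrees $d_1\ge\dots\ge d_s$. Let $P$ be a nonempty set of minimal primes of $I$, all of codimension $r\le n$. There are forms $f_1,\dots,f_r\in I$ of degrees $d_1,\dots,d_r$ which, for each $\mathfrak p\in P$, are both a system of parameters of $R_{\mathfrak p}$ and part of a minimal generating set of $I_{\mathfrak p}$.*

**Proof.** Take a linear form $\ell$ outside the primes of $P$, and let $V$ be the $k$-span of the forms $G_j:=\ell^{d_1-d_j}g_j$. Then $V$ generates $I_{\mathfrak p}$ for all $\mathfrak p\in P$.

We choose $h_1,\dots,h_r\in V$ in turn. For $0\le i<r$ and each $\mathfrak p\in P$, we ask that $h_{i+1}$ avoid the minimal primes of $(h_1,\dots,h_i)_{\mathfrak p}$ and the ideal $(h_1,\dots,h_i)_{\mathfrak p}+\mathfrak pI_{\mathfrak p}$. Since $I_{\mathfrak p}$ has codimension $r>i$, none of these finitely many ideals contains it, by Krull's height theorem and Nakayama's lemma. They therefore cut out proper subspaces of $V$, and $h_{i+1}$ exists because $k$ is infinite.

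The $h_i$ have the two required local properties, and so does any basis of their span. By row reduction we may assume that $h_i=\sum_{j\ge i}c_{ij}G_j$ with $c_{ij}\in k$. Then $f_i:=h_i/\ell^{d_1-d_i}$ is a form of degree $d_i$ in $I$, and it differs from $h_i$ by a unit in each $R_{\mathfrak p}$. $\square$

We also need elements of $\omega_B$ of low degree to which $\theta$ can be applied.

**Lemma 3.3.** *Let $B$ be an equidimensional graded quotient of $R$ of dimension $d$. Then $\omega_B$ is generated in degree $d$ at every smooth point of $\operatorname{Spec}B$.*

**Proof.** The property is open, so it suffices to treat a smooth closed point $v$. General linear forms $y_1,\dots,y_d$ are a system of parameters of $B$, and their differentials are a basis of the cotangent space at $v$. Put $A=k[y_1,\dots,y_d]$, and let $\widehat A$ be its completion at the image of $v$. Then $\widehat A\to\widehat{B_v}$ is an isomorphism.

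For $b\in B$, let $\operatorname{Tr}(b)$ be the trace of multiplication by $b$ on the vector space $B\otimes_A\operatorname{Frac}(A)$. The eigenvalues are integral over the normal ring $A$, so $\operatorname{Tr}(b)\in A$. Computing in a homogeneous basis shows that $\operatorname{Tr}$ preserves degrees. By (1.1), it is an element of $(\omega_B)_d$.

The ring $B\otimes_A\widehat A$ is the product of the completions of $B$ at the points of the fibre through $v$. Traces commute with field extension, so the restriction of $\operatorname{Tr}\otimes1$ to the factor $\widehat{B_v}=\widehat A$ is the identity. It therefore generates $\operatorname{Hom}_{\widehat A}(\widehat{B_v},\widehat A)$, which is the completion of $\omega_B$ at $v$. $\square$

## §4. Castelnuovo-Mumford regularity

In the next two propositions, $I\subseteq J$ are homogeneous ideals and $I$ is generated by forms of degrees $d_1\ge\dots\ge d_s\ge1$. We put $B=R/J$, $\mathcal S=\operatorname{Proj}(B)$ and $\mathcal Z=\operatorname{Proj}(R/I)$. The ideal $J$ is not required to be saturated or unmixed. We begin with finite schemes.

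**Proposition 4.1.** *If $\dim\mathcal S=0$ and the points of $\mathcal S$ are isolated in $\mathcal Z$, then*
$$\operatorname{reg}(\mathcal S)\le d_1+\dots+d_n-n .$$

**Proof.** Apply Lemma 3.2 to the points of $\mathcal S$, with $r=n$. These points are minimal primes of the resulting ideal $(f)$. Let $\mathfrak a$ be the intersection of $J$ with the corresponding primary components of $(f)$, and put $T=R/\mathfrak a$. Then $(f)\subseteq\mathfrak a\subseteq J$, the scheme $\operatorname{Proj}(T)$ has the same points as $\mathcal S$, and $f$ generates $\mathfrak a$ at each of them.

Lemma 3.1 gives a map $\theta:\omega_T\to T(e)$, with $e=d_1+\dots+d_n-n-1$, whose kernel has finite length. By (1.2) this kernel is zero. So $\omega_T$ vanishes in degrees below $-e$, and $a_1(T)\le e$ by (1.1). As $\dim T=1$, the map $H^1_{\mathfrak m}(T)\to H^1_{\mathfrak m}(B)$ is onto. Hence $\operatorname{reg}(\mathcal S)=a_1(B)+1\le e+1$. $\square$

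A section by an annihilator need not be smooth. For the induction we therefore replace smoothness by condition (b) below, which such a section does inherit.

**Proposition 4.2.** *Let $J$ have codimension $r$, with $1\le r\le n$. Put $e:=d_1+\dots+d_r-n-1$, and let $\delta\ge d_1$ be an integer. Suppose that*

(a) *the underlying set of $\mathcal S$ is open in $\mathcal Z$,*

(b) *there is a finite set $F$ of closed points such that, at each $\mathfrak p\in\mathcal S\setminus F$, the ideals $I_{\mathfrak p}$ and $J_{\mathfrak p}$ are equal and generated by $r$ elements, and $\omega_B$ is generated in degree $\delta-e$.*

*Then*
$$\operatorname{reg}(\mathcal S)\le d_1+\dots+d_r-r+(\delta-1)\dim\mathcal S .$$

**Proof.** We use induction on $m=\dim\mathcal S=n-r$. The case $m=0$ is Proposition 4.1. Let $m\ge1$, and let $P$ be the set of primes of codimension $r$ containing $J$. They are not closed points of $\mathcal S$, so (b) applies to them.

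*The annihilator.* By (b) and Lemma 3.2, there are forms $f_1,\dots,f_r\in I$ of degrees $d_1,\dots,d_r$ that generate $J$ at each prime of $P$. The map $\theta:\omega_B\to B(e)$ of Lemma 3.1 is bijective at these primes. By (b) again, the vector space $\theta\big((\omega_B)_{\delta-e}\big)\subseteq B_\delta$ is contained in none of them. As $k$ is infinite, it has an element $\gamma$ outside all of them. By Lemma 3.1(ii),
$$\gamma H^1_{\mathfrak m}(B)=0 .$$

For $\mathfrak p\in\mathcal S\setminus F$, the ideal $J_{\mathfrak p}$ is a complete intersection of codimension $r$. Its associated primes thus come from $P$, and $\gamma$ is a nonzerodivisor on $B_{\mathfrak p}$. So $\dim(0:_B\gamma)\le1$, and Lemma 2.1 applies to $\gamma$.

*The section.* Lift $\gamma$ to a form $g\in R_\delta$. Put $I'=I+(g)$ and $J'=J+(g)$, and define $B'$, $\mathcal S'$, $\mathcal Z'$ accordingly. The ideal $J'$ has codimension $r+1$, and $I'$ is generated in degrees $\delta\ge d_1\ge\dots\ge d_s$. So $e$ is replaced by $e'=e+\delta$.

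We check the hypotheses for $I'\subseteq J'$, with the same $\delta$ and $F$. The set $\mathcal S'=\mathcal S\cap\mathcal Z'$ is open in $\mathcal Z'$. At $\mathfrak p\in\mathcal S'\setminus F$, the ideal $I'_{\mathfrak p}=J'_{\mathfrak p}$ is generated by $r+1$ elements. By Lemma 2.1(ii), $\omega_{B'}$ is generated at $\mathfrak p$ in degree $(\delta-e)-\delta=\delta-e'$.

Lemma 2.1(i) and the induction hypothesis now give
$$\begin{aligned}\operatorname{reg}(\mathcal S)\le\operatorname{reg}(\mathcal S')&\le \delta+d_1+\dots+d_r-(r+1)+(\delta-1)(m-1)\\&=d_1+\dots+d_r-r+(\delta-1)m.\qquad\square\end{aligned}$$

**Theorem 4.3.** *Let $k$ be any field. Let $I\subset R$ be generated by forms of degrees $d_1\ge\dots\ge d_s$, with $\mathcal Z=\operatorname{Proj}(R/I)\neq\emptyset$. Let $J$ be an intersection of isolated primary components of $I$ of codimension $r$, and let $\mathcal S=\operatorname{Proj}(R/J)$. If $\sigma=d_1+\dots+d_r-r$ is positive and conditions* (1) *and* (2) *of the Introduction hold, then*
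$$\operatorname{reg}(R/J)\le \dim(R/J)\,(\sigma-1)+1 .$$

**Proof.** Passing to the algebraic closure of $k$ preserves the hypotheses and the regularity, so we may assume that $k$ is algebraically closed. Put $B=R/J$ and $d=\dim B$. As $\mathcal Z\ne\emptyset$, the ideal $\mathfrak m$ is not a minimal prime of $I$. So $d\ge1$, $J$ is saturated, and $\operatorname{reg}(B)=\operatorname{reg}(\mathcal S)$.

Suppose first that $\sigma<d_1$, so that $r=1$ or $d_2=1$. If $r=1$, then $J$ is generated by a common factor of the generators of $I$. If $d_2=1$, then $I$ is principal modulo linear forms contained in it. In both cases $B$ is a polynomial ring or a hypersurface ring of degree at most $d_1$. Hence $\operatorname{reg}(B)\le d_1-1\le\sigma\le d(\sigma-1)+1$.

Otherwise we apply Proposition 4.2 with $\delta=\sigma$. Condition (a) follows from (2). For (b), let $F$ be the set of points of $\mathcal S$ where $\mathcal Z$ is not smooth; by (1) it is a finite set of closed points. At $\mathfrak p\in\mathcal S\setminus F$ the ring $(R/I)_{\mathfrak p}$ is regular. So $I_{\mathfrak p}$ is prime, equals $J_{\mathfrak p}$, and is generated by $r$ elements. By Lemma 3.3, $\omega_B$ is generated at $\mathfrak p$ in degree $d=n+1-r=\sigma-e$. Therefore
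$$\operatorname{reg}(B)\le\sigma+(\sigma-1)(d-1)=d(\sigma-1)+1.\qquad\square$$

**Remark 4.4.** The introduction of [Ch] raises the possibility of dropping (2). This cannot be done, as the following example, in the spirit of [CD], shows. For $q\ge4$ take
$$I=(u^q-vt^{q-1},\ v^q-t^q,\ xu-yt)\subset\mathbf C[t,x,y,u,v].$$
On the chart $t\neq0$, the scheme $\mathcal Z$ is the disjoint union of the $q^2$ reduced lines $u=\zeta t$, $v=\zeta^qt$, $y=\zeta x$, where $\zeta^{q^2}=1$. Let $J$ be the ideal of the closure $\mathcal S$ of this union. Then (1) holds. The line $t=u=v=0$ meets $\mathcal S$ in exactly $q^2$ points, so $J$ needs a generator of degree at least $q^2$. Thus $\operatorname{reg}(R/J)\ge q^2-1$, which exceeds $2(\sigma-1)+1=4q-3$.
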